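\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dC}{\mathrm{d}_{\mathrm{C}}}
\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\dT}{\mathrm{d}_{\mathrm{T}}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Rsp}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
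\newcommand{\mean}{\mathrm{mean}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\| #1\|}

\title[Optimal reconstruction of convex sets]{Optimal reconstruction of convex sets\\ from random normal measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many outer normals, measured at independent and uniformly distributed boundary points, are needed to reconstruct a convex body of $\Rsp^d$ up to translation. For a Hausdorff error $\eta$ and a failure probability $p$, the answer is of order $\eta^{-\max(2,d-1)}\log(1/p)$. The upper bound holds in every dimension, without regularity assumptions or additional logarithmic factors, and is matched by a lower bound valid for all reconstruction methods. The main tool is a localized stability theorem for Minkowski's problem.
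\end{abstract}

\maketitle

\section{Introduction}

Some sensors report the orientation of the surface on which they lie, but not their position. Abdallah and M\'erigot \cite{AM} asked how many of them are needed to recover the surface, when it bounds a convex body $K\subseteq\Rsp^d$ of unit surface area and the sensors are dropped independently and uniformly on $\partial K$. The data is then a sample $\n_1,\dots,\n_N$ from the surface area measure $\mu_K$. By the theorem of Minkowski and Alexandrov, this measure determines $K$ up to translation. In this article we find the optimal order of $N$ as a function of the accuracy and of the confidence level.

\subsection*{Related work}
The main theorem of \cite{AM} gives a reconstruction with Hausdorff error $\eta$ and failure probability $p$ from a number of measurements of order
\[\eta^{-\frac{d(d-1)}2-2d}\log(1/p).\]
For polytopes the exponent is lowered there to $2(d-1)$, with a constant depending on the number of facets. The general bound rests on the \emph{convex-dual distance}
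\[\dC(\mu,\nu)=\sup_{M\subseteq \B(0,1)}\abs{\int h_M\dd(\mu-\nu)},\]
where $h_M$ is the support function of the convex set $M$. Building on Diskant \cite{Dis} and Hug--Schneider \cite{HS}, it is shown in \cite{AM} that the Hausdorff error is $O(\dC^{1/d})$. The sampling error in $\dC$ is then estimated with Bronshtein's entropy bound \cite{Bro}.

B\"or\"oczky, Machado and Ramos \cite{BMR} recently replaced $1/d$ by the sharp exponent $1/(d-1)$. Their theorem, combined with a standard chaining argument based on \cite{Bro}, gives sample sizes of order $\eta^{-2(d-1)}$ for $d\le4$ and $\eta^{-(d-1)^2/2}$ for $d\ge6$, and $\eta^{-8}$ up to logarithms for $d=5$. These are the best bounds that we can extract from the literature. Related statistical results concern reconstruction from support or brightness functions \cite{GKM}, and the $L^1$ convergence of empirical transport potentials under smoothness and uniform convexity assumptions \cite{GMS}.

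\subsection*{Contributions}
We reweight the empirical measure so that its mean vanishes, and let $L_N$ be the polytope having the resulting surface area measure. Our main result is the following.

\begin{theorem*}[Theorems~\ref{th:sampling} and~\ref{th:lower}]
Let $d\ge2$ and let $K\subseteq\Rsp^d$ be a convex body with unit surface area. If $\eta\in(0,1]$, $p\in(0,1/2]$ and
\[N\ \ge\ C\,\eta^{-\max(2,d-1)}\log(1/p),\]
then
\[\Prob\Big(\min_{x\in\Rsp^d}\dH(x+K,L_N)\le\eta\Big)\ge1-p.\]
The constant $C$ depends only on $d$ and on bounds for the inradius and circumradius of $K$. For small $\eta$ and $p$, no method achieves the same guarantee with $N$ of smaller order, even if $K$ is known to be one of two polytopes close to a cube.
\end{theorem*}

In dimension three, the sample size thus drops to $\eta^{-2}$, from $\eta^{-9}$ in \cite{AM} and $\eta^{-4}$ using \cite{BMR}. The result improves on the bounds above for every $d\ge3$.

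Since the exponent in \cite{BMR} is sharp, progress requires more information than $\dC$ carries. An error of size $\eta$ can be caused by a piece of boundary of area $\eta^{d-1}$, but the sampling noise on such a piece is far smaller than the global noise. We therefore test the measures against \emph{bumps}, which are differences of support functions carried by sets of small mass. Theorem~\ref{th:stab} shows that every Hausdorff error is detected by a bump at some scale, and Proposition~\ref{prop:entropy} extends Bronshtein's bound to bumps, up to a logarithmic factor that turns out to be harmless. This settles the case $d\ge4$. Dimension three is critical and needs a further argument, given in Section~\ref{sec:three}.

\subsection*{Notation}
We put $m=d-1$, and write $\B=\B(0,1)$ for the unit ball and $\Sph^m$ for the unit sphere. For $R\ge2$, the class $\KK_R$ consists of the convex bodies with $\B(0,1/R)\subseteq K\subseteq\B(0,R)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $R$ and may change from line to line. Results stated for $\KK_R$ are freely used with a larger $R$. We set
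\[\dT(K,L)=\min_{x\in\Rsp^d}\dH(x+K,L).\]
The positive and negative parts of a function are $f_+$ and $f_-$. A signed measure $\sigma$ has negative part $\sigma^-$, total variation $\nr\sigma$, and mean $\mean(\sigma)=\int v\dd\sigma(v)$.

\section{Minkowski problem and bump functions}

\subsection{Mixed area measures}
We recall some facts from \cite{Sch}. The mixed area measure $S(M_1,\dots,M_m)$ is a non-negative measure on $\Sph^m$. It is symmetric, Minkowski linear, translation invariant and weakly continuous in its arguments. Writing $M[j]$ for $j$ copies of $M$, one has $\mu_M=S(M[m])$. We identify a body with its support function and extend $S$ multilinearly to the space $\DD$ of differences of support functions. This space is stable under $\max$ and $\min$ and contains $C^2(\Sph^m)$. The integral $\int f_0\dd S(f_1,\dots,f_m)$ is symmetric in all its $d$ arguments. The restriction of $S(f_1,\dots,f_m)$ to an open set depends only on the restrictions of the $f_i$ to this set.

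We use the following form of Diskant's stability theorem \cite[Theorem~3.1]{AM}. If $K\in\KK_R$ and $\nu$ is a measure with zero mean and $\dC(\mu_K,\nu)\le c$, then $\nu=\mu_L$ for a convex body $L$, and
\begin{equation}\label{eq:diskant}
\dT(K,L)\le C\,\dC(\mu_K,\mu_L)^{1/d}.
\end{equation}
The next lemma is the counterpart of known inequalities for mixed Monge--Amp\`ere measures \cite{Din,Le}.

\begin{lemma}\label{lem:mean}
If $\mu_K=f\lambda$ and $\mu_L=g\lambda$ for some measure $\lambda$, then $S(L,K[m-1])\ge g^{1/m}f^{1-1/m}\lambda$.
\end{lemma}
\begin{proof}
For polytopes, this is Minkowski's inequality applied to each pair of faces with the same normal. In general, partition the sphere into small cells $Q$. Move the mass of each cell to one of its points, the same for both measures, and restore the zero means by adding small masses at the points $\pm e_i$. By \eqref{eq:diskant}, translates of the resulting polytopes converge to $K$ and $L$ as the mesh tends to zero. H\"older's inequality gives $\mu_L(Q)^{1/m}\mu_K(Q)^{1-1/m}\ge\int_Qg^{1/m}f^{1-1/m}\dd\lambda$, and we pass to the limit.
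\end{proof}

As a consequence, Minkowski's problem can be linearized with an error that is small in total variation, whatever the regularity of $K$.

\begin{lemma}\label{lem:linear}
Let $K,W\in\KK_R$ satisfy $\mu_W=(1+g)\mu_K$ with $|g|\le\theta\le1/2$. Then
\[\nr{S(W,K[m-1])-(1+g/m)\mu_K}\le C\big(\theta+\dH(K,W)\big)\int|g|\dd\mu_K.\]
\end{lemma}
\begin{proof}
Let $\sigma$ be the signed measure on the left and $G=\int|g|\dd\mu_K$. Lemma~\ref{lem:mean} and the inequality $(1+g)^{1/m}\ge1+g/m-g^2$ give $\nr{\sigma^-}\le\theta G$. It therefore suffices to bound $\int h_K\dd\sigma$ from above. Put $I=\int h_K\dd\mu_K$ and $x=I^{-1}\int h_Kg\dd\mu_K$, so that $|x|\le\min(\theta,CG)$. Since $\int h_K\dd\mu_W=(1+x)I$, Minkowski's inequality gives $\int h_W\dd\mu_W\le(1+x)^{d/m}I$. Hence
\begin{align*}
\int h_K\dd S(W,K[m-1])&=\int h_W\dd\mu_W-\int h_Wg\dd\mu_K\\
&\le(1+x)^{d/m}I-xI+\dH(K,W)G.
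\end{align*}
As $(1+x)^{d/m}-x\le1+x/m+Cx^2$, we get $\int h_K\dd\sigma\le C\theta G+\dH(K,W)G$.
\end{proof}

\subsection{Bumps}
We begin with a comparison principle.

\begin{lemma}\label{lem:compare}
Let $P,M\in\KK_R$ and $U=\{h_M>h_P\}$. Then
\[\mu_M(U)\le\Haus^m(\partial M\setminus P)\le C\mu_P(U).\]
\end{lemma}
\begin{proof}
A point of $\partial M$ with a normal in $U$ lies outside $P$. Next, $\partial M\setminus P$ is the image of $\partial P\cap\operatorname{int}M$ under the radial projection from $\partial P$ to $\partial M$, which is $C$-Lipschitz. All the normals to $P$ at points of $\partial P\cap\operatorname{int}M$ belong to $U$.
\end{proof}

\begin{definition}
A \emph{bump} over a convex body $P$ is a function $\phi=h_M-h_P\le1$, where $M$ is a convex body containing $P$. It has \emph{size at most $r$} if $\mu_P(\phi>0)\le r^m$. The \emph{discrepancy at scale $r$} between two convex bodies is
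\[D_r(K,L)=\sup_\phi\ \frac1{r^m}\abs{\int\phi\dd(\mu_K-\mu_L)},\]
where $\phi$ ranges over the bumps over $K$ or over $L$ such that $(\mu_K+\mu_L)(\phi>0)\le r^m$.
\end{definition}

These notions are invariant under translation of $P$, $K$ or $L$. If $Q$ is convex and $h_Q\le h_P+1$, then $(h_Q-h_P)_+$ is a bump over $P$, with $M=\conv(P\cup Q)$. Bumps satisfy a version of Alexandrov's maximum principle.

\begin{lemma}\label{lem:holder}
A bump $\phi$ of size at most $r$ over $P\in\KK_R$ satisfies $\phi\le Cr$ and $|\phi(u)-\phi(v)|\le Cr|u-v|^{1/m}$.
\end{lemma}
\begin{proof}
Write $\phi=h_M-h_P$ and suppose that $\beta=\phi(u)>0$. By Lemma~\ref{lem:compare}, the cap $\{z\in M:z\cdot u\ge h_P(u)\}$ has surface area at most $Cr^m$. Choose $x\in M$ with $x\cdot u=h_M(u)$. The cap contains the image of $\B(0,1/R)$ under a homothety of center $x$ and ratio $c\beta$. Thus $\beta\le Cr$.

Suppose now that $\alpha=\phi(u)-\phi(v)>0$. Choose $y\in P$ with $y\cdot v=h_P(v)$ and put $\ell=(x-y)\cdot u\ge\beta$. Since $(x-y)\cdot v\le\beta-\alpha$, we have $|x-y||u-v|\ge\ell-\beta+\alpha$. The point $x+\frac\beta\ell(y-x)$ is in the cap, and its distance to $x$ is at least
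\[\frac{\beta(\ell-\beta+\alpha)}{\ell|u-v|}\ge\frac\alpha{|u-v|}.\]
A convex set with this diameter that contains a ball of radius $c\beta$ has surface area at least $c\beta^{m-1}\alpha/|u-v|\ge c\alpha^m/|u-v|$.
\end{proof}

\subsection{Covering numbers of bumps}
The following bound does not depend on $r$, although the location of the bump and the body below it are both free. Its proof borrows from Arya, da Fonseca and Mount \cite{AFM} the idea of combining $\eps$-nets with a Mahler-type inequality for caps.

\begin{proposition}\label{prop:entropy}
For $\eps\in(0,1]$, the set of all bumps of size at most $r$ over bodies of $\KK_R$ can be covered by $\exp(C\eps^{-m/2}\log^2(2/\eps))$ sets of diameter at most $\eps r$ in the uniform norm.
\end{proposition}
\begin{proof}
Put $s=\eps r$. It suffices to find a cover by sets of diameter $Cs$. Bumps smaller than $6s$ form one such set. Let $\phi=h_M-h_P$ be any other bump of the class, and let $Q=(M+P)/2$.

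\emph{Step 1: hitting the caps.} Let $\alpha$ be the normalized area measure on $\partial Q\setminus P$. This set has area at most $Cr^m$ by Lemma~\ref{lem:compare}. Let $\gamma$ be the law of the point of $\partial Q$ with a uniformly distributed outer normal. If $\phi(u)\ge2s$, the cap $\Gamma=\{z\in\partial Q:z\cdot u>h_Q(u)-s\}$ is disjoint from $P$. Let $F$ be the projection of $\{z\in Q:z\cdot u\ge h_Q(u)-s\}$ on $u^\perp$. Then $\Haus^m(\Gamma)\ge\Haus^m(F)$, and $F$ contains an $m$-ball of radius $cs$.

Consider the vectors $w\in u^\perp$ with $h_F(w)+h_F(-w)<s$. They satisfy $|w|\le C$, and by John's theorem they form a set of volume at least $cs^m/\Haus^m(F)$. For such $w$, the function $z\mapsto z\cdot(u+w)$ is larger at the top of the cap than anywhere on its base, so all its maximizers on $Q$ lie in $\Gamma$. Consequently $\alpha(\Gamma)\gamma(\Gamma)\ge c\eps^m$, and $(\alpha+\gamma)(\Gamma)\ge c\eps^{m/2}$.

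By the $\eps$-net theorem \cite{HW}, for any probability measure on $\Rsp^d$ there are $C\delta^{-1}\log(2/\delta)$ points of its support that meet all open half-spaces of measure at least $\delta$. We obtain $n\le C\eps^{-m/2}\log(2/\eps)$ points $(x_i+y_i)/2$, with $x_i\in M$ and $y_i\in P$, that meet all the caps $\Gamma$. Thus, whenever $\phi(u)\ge2s$, there is an index $i$ with
\begin{equation}\label{eq:hit}
x_i\cdot u>h_M(u)-2s,\qquad y_i\cdot u>h_P(u)-2s.
\end{equation}

\emph{Step 2: approximation.} Let $I$ be the set of indices with $\operatorname{dist}(x_i,P)\ge4s$. Put $\ell_i(u)=x_i\cdot u-\max_jy_j\cdot u$ and $\tilde\phi=(\max_{i\in I}\ell_i)_+$. By \eqref{eq:hit}, $\tilde\phi\ge\phi-6s$ everywhere, and $\tilde\phi\le\phi+2s$ where $\phi\ge2s$.

We claim that $\tilde\phi(u)<4s$ if $\phi(u)<2s$. Otherwise $u$ belongs, for some $i\in I$, to the pointed convex cone $\{v\in\Rsp^d:\ell_i(v)\ge4s|v|\}$. This cone also contains a unit vector $v$ with $x_i\cdot v-h_P(v)\ge4s$. On the arc from $u$ to $v$ there is a point $u'$ with $x_i\cdot u'-h_P(u')=2s$. Then $\phi(u')\ge2s$, so \eqref{eq:hit} gives $\ell_i(u')<4s$, although $u'$ is in the cone. This proves the claim, and $\nr{\phi-\tilde\phi}_\infty\le6s$.

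\emph{Step 3: counting.} Fix an $\eps^m$-net $Z$ of the sphere with $|Z|\le C\eps^{-m^2}$. After repeating points, we may assume that $\tilde\phi$ is defined by exactly $n$ points $x_i$ and $n$ points $y_j$, with $n$ depending only on $\eps$. The integers $\lfloor\tilde\phi(u)/s\rfloor$, $u\in Z$, are determined by the signs of $(x_i-y_j)\cdot u-ks$ for $0\le k\le C/\eps$. These are at most $(2/\eps)^C$ affine functions of $(x_i,y_j)\in\Rsp^{2nd}$, so they have at most $\exp(Cn\log(2/\eps))$ sign patterns. Two bumps with the same pattern differ by at most $13s$ on $Z$. By Lemma~\ref{lem:holder} they differ by at most $Cs$ everywhere.
\end{proof}

\section{Stability in Minkowski problem}

In this section $d\ge3$. We prove that two bodies at distance $\eta$ are separated either by the convex-dual distance or by a bump, with a bound that is linear in $\eta$.

\begin{theorem}\label{th:stab}
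For every $a\in(0,1]$ there is $c_*=c_*(d,R,a)>0$ with the following property. Let $K\in\KK_R$ and let $L$ be a convex body with $\eta=\dT(K,L)\in(0,c_*]$. Then either $\dC(\mu_K,\mu_L)\ge c_*\eta$, or there is $r\in[c_*\eta,1]$ such that
\[D_r(K,L)\ge c_*\,\eta\Big(\frac\eta r+r\Big)^a.\]
\end{theorem}

The proof is an iteration of De Giorgi type on the level sets of $h_L/h_K$. The tools are set up in \S\ref{sub:dirichlet}. In \S\ref{sub:global} we show that some low level set has small mass, and in \S\ref{sub:local} that this mass decays quickly as the level is raised. The two estimates are combined in \S\ref{sub:proofstab}.

\subsection{Background on Dirichlet forms}\label{sub:dirichlet}
The link between mixed volumes and elliptic operators goes back to Hilbert; see \cite{SvH} for its use with non-smooth bodies. Write $h=h_K$, and let $\CC$ be a list of $m-1$ convex bodies. For $f,g\in\DD/h$, define
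\[\Delta_\CC f=h\,\big[S(hf,\CC)-fS(K,\CC)\big],\qquad \EE_\CC(f,g)=-\int g\dd\Delta_\CC f.\]
This bilinear form is symmetric and vanishes on constants. We abbreviate $\EE_\CC(f,f)$ as $\EE_\CC(f)$.

\begin{lemma}\label{lem:dirichlet}
The form $\EE=\EE_\CC$ is positive semi-definite. Moreover:
\begin{enumerate}
\item[(i)] if $\bar f$ is the truncation of $f$ to a closed interval, bounded or not, then $\EE(\bar f,f)=\EE(\bar f)$;
\item[(ii)] if $g\ge0$, then $\EE(g,f_+)\le\int g\dd(\Delta_\CC f)^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
When all the data are smooth, $S(f,\CC)$ has density $\langle A,\nabla^2f+f\,\mathrm{Id}\rangle$, where the mixed cofactor tensor $A$ is symmetric, non-negative and divergence-free. Hence $\EE(f,g)=\int h^2\langle A\nabla f,\nabla g\rangle$. This formula extends to $f,g\in\DD/h$, because gradients of support functions converge boundedly almost everywhere under smoothing. It gives $\EE(f)\ge0$ and $\EE(f_+,f_-)=0$. Both relations extend to arbitrary $K$ and $\CC$ by weak continuity, keeping $hf$ fixed. In particular, two non-negative functions whose product vanishes are $\EE$-orthogonal. This gives (i), since $f-\bar f=(f-\beta)_+-(f-\alpha)_-$ for the interval $[\alpha,\beta]$.

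For (ii), write $g=k+l$ with $k=\min(g,f_+/\eps)$ and $l=(g-f_+/\eps)_+$. Then $\EE(k,f_+)=\EE(k,f)\le\int g\dd(\Delta_\CC f)^-$. By (i), $\EE(l,f_+)=\eps(\EE(l,g)-\EE(l))\le\eps\EE(g)/4$. Let $\eps$ tend to zero.
\end{proof}

Given a second body $L$, put $\psi=h_L/h-1$. For $0\le j\le m-1$, let $\Delta_j$ and $\EE_j$ correspond to $\CC_j=(L[j],K[m-1-j])$. From now on $\EE=\sum_j\EE_j$. Since $\mu_L-\mu_K=\sum_jS(h\psi,\CC_j)$, we have
\begin{equation}\label{eq:secant}
\EE(\psi,f)=\int hf\dd(\mu_K-\mu_L)+\sum_j\int h\psi f\dd S(K,\CC_j).
\end{equation}
For $0\le i\le m-2$, consider the symmetric trilinear form
\[T_i(f_1,f_2,f_3)=\int hf_1\dd S(hf_2,hf_3,L[i],K[m-2-i]).\]
Expanding $\mu_L-\mu_K$ once more gives
\begin{equation}\label{eq:taylor}
-m\int hf\dd S(h\psi,K[m-1])=\int hf\dd(\mu_K-\mu_L)+\sum_i(m-1-i)\,T_i(\psi,\psi,f).
\end{equation}
Finally, for every convex body $M$, the positivity in Lemma~\ref{lem:dirichlet} and the definition of $\EE_i$ yield
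\begin{equation}\label{eq:onesided}
T_i(f,f,h_M/h)\le\int hf^2\dd S(K,M,L[i],K[m-2-i]),\qquad -T_i(f,f,1)\le\EE(f).
\end{equation}

\subsection{An estimate in the mean}\label{sub:global}
The next lemma is close in spirit to the bound on the Fraenkel asymmetry in \cite{BMR}. Its proof is a simple version of the argument in \S\ref{sub:local}.

\begin{lemma}\label{lem:global}
For every $\eps>0$ there is $c(\eps)>0$ with the following property. Let $K,L\in\KK_R$, $f=h_L-h_K$ and $\eta=\nr f_\infty$. If $\int f(v)v\dd\mu_K(v)=0$, $\eta\le c(\eps)$ and $\dC(\mu_K,\mu_L)\le c(\eps)\eta$, then $\int|f|\dd(\mu_K+\mu_L)\le\eps\eta$.
\end{lemma}
\begin{proof}
Write $\dC=\dC(\mu_K,\mu_L)$. Let $\theta>0$ be small and $g=-\theta f/\eta$. The measure $(1+g)\mu_K$ has zero mean. By \eqref{eq:diskant}, it equals $\mu_W$ for a body with $\dH(K,W)\le C\theta^{1/d}$. Put $\zeta=h_W/h-1$. Lemma~\ref{lem:linear} and the symmetry of mixed volumes give
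\[\frac\theta\eta\int f^2\dd\mu_K\le-m\int h\zeta\dd S(h\psi,K[m-1])+C\eta\theta^{1+1/d}.\]
We estimate the right-hand side with \eqref{eq:taylor}. First, $|\int h\zeta\dd(\mu_K-\mu_L)|\le C\dC$. Second, by \eqref{eq:onesided} and \eqref{eq:secant},
\[T_i(\psi,\psi,\zeta)=T_i(\psi,\psi,h_W/h)-T_i(\psi,\psi,1)\le C\eta^2+\EE(\psi)\le C(\eta^2+\dC).\]
Therefore $\eta^{-2}\int f^2\dd\mu_K\le C\theta^{1/d}+C(\eta+\dC/\eta)/\theta$, which is as small as we wish if we choose $\theta$ and then $c(\eps)$. Finally, $|f|=2\max(h_K,h_L)-h_K-h_L$, so $\int|f|\dd\mu_L\le\int|f|\dd\mu_K+C\dC$.
\end{proof}

\subsection{Decay of the level sets}\label{sub:local}

\begin{proposition}\label{prop:local}
There are constants $C_0\ge1$ and $\lambda_0>0$ with the following property. Let $K,L\in\KK_R$ with $|\psi|\le\eta$, let $t\in[0,\eta]$, and suppose that $\mu_K(\psi>t)\le r^m$. If $\lambda\le\lambda_0$ and
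\[r+\eta+D_{C_0r}(K,L)/\eta\le\lambda^5,\]
then $\int(\psi-t)_+\dd\mu_K\le C\lambda\eta r^m$.
\end{proposition}
\begin{proof}
Put $A=\{\psi>t\}$, $\psi_1=(\psi-t)_+$ and $\psi_2=(t-\psi)_+$.

\emph{Step 1: an auxiliary body.} We remove a fraction $\lambda$ of the mass of $A$ and sweep it out of $A$ by solving an obstacle problem. Let $\mu'$ equal $(1-\lambda)\mu_K$ on $A$ and $(1+\lambda)\mu_K$ elsewhere. Let $\rho=C_1r$, with $C_1$ to be chosen. Let $W$ minimize $\int h_W\dd\mu'-\Haus^d(W)$ among the convex bodies with $K\subseteq W\subseteq(1+\rho)K$. Put $\zeta=h_W/h-1$ and $U=\{\zeta>0\}$.

For continuous $f$, the Wulff shape of $h_W+\eps f$ has support function at most $h_W+\eps f$ and volume $\Haus^d(W)+\eps\int f\dd\mu_W+o(\eps)$ \cite[Lemma~7.5.3]{Sch}. Taking $f\le0$ supported in $U$, and then $f\ge0$ supported in $\{\zeta<\rho\}$, we get
\[\mu_W\ge\mu'\text{ on }U,\qquad\mu_W\le\mu'\text{ on }\{\zeta<\rho\}.\]
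Outside $U$ each face of $K$ is contained in the corresponding face of $W$, so $\mu_W\ge\mu_K$ there. Hence
\begin{align*}
\lambda\int_{U\setminus A}h\dd\mu_K-\lambda\int_Ah\dd\mu_K&\le\int h\dd(\mu_W-\mu_K)\\
&=\sum_{j=0}^{m-1}\int h\zeta\dd S(W[j],K[m-j])\le C\rho\,\mu_K(U).
\end{align*}
The last step is Lemma~\ref{lem:compare} applied to $K$ and $(K+W)/2$. Once $\lambda_0$ is small in terms of $C_1$, we deduce $\mu_K(U)\le Cr^m$, and then $\zeta\le Cr$ by Lemma~\ref{lem:holder}. These constants do not depend on $C_1$, so we can fix $C_1$ such that $\zeta<\rho$ everywhere.

It follows that $\mu_W=(1+g)\mu_K$, with $g=-\lambda$ on $A$ and $0\le g\le\lambda$ elsewhere. The last display also gives $\int hg\dd\mu_K\le Cr^{m+1}$, whence $\int|g|\dd\mu_K\le C\lambda r^m$. By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:zeta}
\Delta_0\zeta=\frac1mhg\,\mu_K+\sigma,\qquad\nr\sigma\le C\lambda^2r^m.
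\end{equation}

\emph{Step 2: test functions.} Apply Lemma~\ref{lem:compare} to $(1+t/2)K$ and $(K+L)/2$. It shows that all mixed area measures of $K$ and $L$ give mass at most $Cr^m$ to $A$. Apply it to $(1+\eta/3)K$ and $(K+L+W)/3$, noting that $\{\zeta>2\eta\}\subseteq\{\psi+\zeta>\eta\}\subseteq U$. It shows that all mixed area measures of $K$, $L$ and $W$ give mass at most $Cr^m$ to $\{\zeta>2\eta\}$.

Set $s=\eta/\lambda^2$ and $\tau=8\lambda^2$, so that $8\eta\le s\le1$ and $\tau s=8\eta$. Define
\begin{gather*}
\zeta_1=\min(\zeta,s),\qquad\zeta_2=(\zeta-s)_+,\qquad\bar\zeta=(\zeta-s/4)_+-(\zeta-s/2)_+,\\
\chi=(\psi+\tau\bar\zeta-\eta)_+=(\psi+\tau\zeta-3\eta)_+-\tau(\zeta-s/2)_+.
\end{gather*}
Then $0\le\chi\le2\eta$, with $\chi=0$ on $\{\zeta\le s/4\}$ and $\chi=\psi+\eta$ on $\{\zeta\ge s/2\}$. Each of $h\psi_1$, $h\zeta_2$ and $h\chi$ is a combination, with bounded coefficients, of at most two bumps over $K$. For instance, $h(\psi+\tau\zeta-3\eta)_+=(h_{L+\tau W}-(1+\tau+3\eta)h)_+$. These bumps vanish outside $A\cup\{\zeta>2\eta\}$, so for a suitable $C_0$ they are admissible in the definition of $D_{C_0r}$. With \eqref{eq:secant} and the bound $\nr f_\infty\le C(r+\eta)$, we obtain
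\begin{equation}\label{eq:tests}
\abs{\int hf\dd(\mu_K-\mu_L)}+|\EE(\psi,f)|\le C\lambda^5\eta r^m\qquad\text{for }f\in\{\psi_1,\zeta_2,\chi\}.
\end{equation}
By Lemma~\ref{lem:dirichlet}(i) and \eqref{eq:zeta},
\[\EE_0(\psi_1)\le\EE(\psi,\psi_1)\le C\lambda^5\eta r^m,\qquad\EE_0(\zeta_1)=\EE_0(\zeta_1,\zeta)\le s\nr{\Delta_0\zeta}\le C\lambda^{-1}\eta r^m.\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:thin}
\EE_0(\psi_1,\zeta_1)\le C\lambda^2\eta r^m.
\end{equation}
Similarly, $\EE(\bar\zeta)=-\sum_j\int\bar\zeta\dd\Delta_j\zeta\le Csr^m$ and $\EE(\chi)=\EE(\chi,\psi)+\tau\EE(\chi,\bar\zeta)$. This yields the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\EE(\chi)\le2\EE(\chi,\psi)+\tau^2\EE(\bar\zeta)\le C\lambda^2\eta r^m.
\end{equation}

\emph{Step 3: the second-order terms.} We have $\zeta_2\le Cr$, and $\chi=\psi+\eta$ in a neighborhood of the support of $\zeta_2$. By locality and the mass bounds of Step~2,
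\[|T_i(\psi,\psi,\zeta_2)-T_i(\chi,\chi,\zeta_2)|\le C\eta r^{m+1},\qquad|T_i(\zeta_2,\chi,1)|\le Cr^{m+1}.\]
The function $h(1+s+\zeta_2)$ is the support function of $\conv(W\cup(1+s)K)$. Using \eqref{eq:onesided} and $\chi^2\le2\eta\chi$, we find
\begin{align*}
T_i(\chi,\chi,\zeta_2)&=T_i(\chi,\chi,1+s+\zeta_2)-(1+s)T_i(\chi,\chi,1)\\
&\le2\eta\,T_i(\chi,1,1+s+\zeta_2)+2\EE(\chi)\le C\eta(\eta+r)r^m+2\EE(\chi).
\end{align*}
With \eqref{eq:cacc}, this gives $T_i(\psi,\psi,\zeta_2)\le C\lambda^2\eta r^m$. Then \eqref{eq:taylor} and \eqref{eq:tests} imply
\begin{equation}\label{eq:thick}
\EE_0(\psi,\zeta_2)=\int h\psi\zeta_2\dd\mu_K-\int h\zeta_2\dd S(h\psi,K[m-1])\le C\lambda^2\eta r^m.
\end{equation}

\emph{Step 4: conclusion.} The function $\psi_2$ is at most $2\eta$ and vanishes on $A$, while $g\ge0$ outside $A$. Lemma~\ref{lem:dirichlet}(ii) and \eqref{eq:zeta} give $\EE_0(\psi_2,\zeta_2)\le2\eta\nr\sigma$. Since $\psi_1=\psi-t+\psi_2$, we conclude from \eqref{eq:zeta}, \eqref{eq:thin} and \eqref{eq:thick} that
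\begin{align*}
\frac\lambda m\int h\psi_1\dd\mu_K&\le\EE_0(\psi_1,\zeta)+\eta\nr\sigma\\
&=\EE_0(\psi_1,\zeta_1)+\EE_0(\psi,\zeta_2)+\EE_0(\psi_2,\zeta_2)+\eta\nr\sigma\le C\lambda^2\eta r^m.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab}}\label{sub:proofstab}
Suppose that both alternatives fail. Translate $L$ so that $\int(h_L-h_K)(v)v\dd\mu_K(v)=0$. Since $\int vv^\top\dd\mu_K\ge c\,\mathrm{Id}$, this position is within $C\eta$ of the optimal one, and $L\in\KK_{2R}$ if $c_*$ is small. Let $\eta_1$ be the larger of $\max(h_L/h_K-1)$ and $\max(h_K/h_L-1)$. It is comparable to $\eta$, and it bounds both functions in absolute value.

Let $\eps>0$ be small, and let $c_*$ be small in terms of $\eps$ and $a$. Put $r_k=2^{-k}\eps$, and let $n$ be the first index with $r_n\le\eps\eta_1$. For $0\le k\le n$, set
\[\lambda_k=\big(r_k+\eta_1+D_{C_0r_k}(K,L)/\eta_1\big)^{1/5}.\]
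Our assumption on the discrepancies gives, after summing geometric series,
\[\sum_{k=0}^n\lambda_k\le C\eps^{1/5}+C\eta_1^{1/5}\log(2/\eta_1)+C(\eps,a)\,c_*^{1/5}\le C\eps^{1/5}.\]
By Lemma~\ref{lem:global} and Markov's inequality, the level $t_0=\eps\eta_1$ satisfies $\mu_K(\psi>t_0)\le r_0^m$. Define $t_{k+1}=t_k+C\lambda_k\eta_1$. For $\eps$ small, all these levels are below $\eta_1/4$. Proposition~\ref{prop:local} and Markov's inequality show by induction that $\mu_K(\psi>t_k)\le r_k^m$. Lemma~\ref{lem:holder} then gives $\psi\le t_n+Cr_n\le\eta_1/2$.

The same argument applies with $K$ and $L$ exchanged, because the conclusion of Lemma~\ref{lem:global} is symmetric. Hence $\eta_1\le\eta_1/2$, a contradiction.\qed

\section{Random sampling}

Let $\nu$ be a finite measure on the sphere. Whenever the matrix $\Sigma(\nu)=\int vv^\top\dd\nu$ is invertible, we set
\[b(\nu)=\Sigma(\nu)^{-1}\mean(\nu),\qquad\dd\bar\nu(v)=(1-b(\nu)\cdot v)\dd\nu(v).\]
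If $|b(\nu)|<1$, the measure $\bar\nu$ is positive, has zero mean and is not carried by a hyperplane. It is then the surface area measure of a convex body $L(\nu)$. In all other cases we put $L(\nu)=\B$.

Given independent normals $\n_1,\dots,\n_N$ with law $\mu_K$, we write $\mu_N=\frac1N\sum_i\delta_{\n_i}$. The reconstruction is $L_N=L(\mu_N)$. It does not depend on $R$, $\eta$ or $p$.

\begin{theorem}\label{th:sampling}
Let $d\ge2$, and let $K\in\KK_R$ have unit surface area. For all $N\ge1$ and $\eta\in(0,1]$,
\[\Prob\big(\dT(K,L_N)>\eta\big)\le C\exp\big(-cN\eta^{\max(2,d-1)}\big).\]
\end{theorem}

\begin{theorem}\label{th:lower}
Let $K_0$ be a cube with unit surface area, and let $\eta\le c(d)$ and $p\le1/8$. There is a polytope $K_1$ with unit surface area and $\dH(K_0,K_1)\le C(d)\eta$ with the following property. If a reconstruction $\hat L$ from $N$ normals satisfies $\Prob(\dT(K,\hat L)\le\eta)\ge1-p$ for both $K=K_0$ and $K=K_1$, then
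\[N\ge c(d)\,\eta^{-\max(2,d-1)}\log(1/p).\]
\end{theorem}

\subsection{Restoring the zero mean}

\begin{lemma}\label{lem:center}
If $K\in\KK_R$ and $\eps=\dC(\nu,\mu_K)\le c$, then $\Sigma(\nu)\ge c\,\mathrm{Id}$ and
\[|b(\nu)|\le C|\mean(\nu)|\le C\eps\le1/2,\qquad\dC(\bar\nu,\mu_K)\le C\eps,\qquad\dT(K,L(\nu))\le C\eps^{1/d}.\]
\end{lemma}
\begin{proof}
As in \cite{AM}, we test against a ball, a point and a segment. This gives $\nr\nu\le C$, $|\mean(\nu)|\le\eps$, and $\int|u\cdot v|\dd\nu(v)\ge c$ for every unit vector $u$. The bound on $\Sigma(\nu)$ follows by the Cauchy--Schwarz inequality. The other bounds follow from $\nr{\bar\nu-\nu}\le C|b(\nu)|$ and \eqref{eq:diskant}.
\end{proof}

\subsection{Convergence of the empirical measure on bumps}

\begin{proposition}\label{prop:chain}
Let $m\ge3$ and $\alpha=4m/5$. Let $r>0$ and $\beta\in(0,1]$, and suppose that $n=Nr^m$ satisfies $n\beta^\alpha\ge C$. With probability at least $1-C\exp(-cn\beta^2)$, every bump $\phi$ of size at most $r$ over a body of $\KK_R$ such that $(\mu_K+\mu_N)(\phi>0)\le r^m$ satisfies
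\[\abs{\int\phi\dd(\mu_N-\mu_K)}\le C\beta r^{m+1}.\]
\end{proposition}
\begin{proof}
Let $\FF$ be the deterministic class of bumps of size at most $r$ over bodies of $\KK_R$ with $\mu_K(\phi>0)\le r^m$. Choose $J$ with $2^{-J}\le\beta<2^{1-J}$. By Proposition~\ref{prop:entropy}, there are maps $\pi_j:\FF\to\FF$ with at most $\exp(C2^{j\alpha})$ values and $\nr{\phi-\pi_j\phi}_\infty\le2^{-j}r$. Put $\pi_{-1}\phi=0$.

For $0\le j\le J$, the function $f=\pi_j\phi-\pi_{j-1}\phi$ is bounded by $C2^{-j}r$, and $\mu_K(f\ne0)\le2r^m$. Let $t_j=2^j\beta(2^{-j/5}+2^{-(J-j)/5})\le4$. Bernstein's inequality gives
\[\Prob\Big(\Big|\int f\dd(\mu_N-\mu_K)\Big|>C2^{-j}t_jr^{m+1}\Big)\le2e^{-nt_j^2}.\]
Since $\alpha\ge12/5$ and $2^j\beta\le2$,
\[nt_j^2\ge n\beta^22^{8j/5}+cn(2^j\beta)^{12/5}\ge n\beta^22^{8j/5}+cn\beta^\alpha2^{j\alpha}.\]
The last term absorbs a union bound over all the functions $f$ of level $j$. As $\sum_j2^{-j}t_j\le C\beta$, the desired estimate holds for all the functions $\pi_J\phi$, outside an event of probability $Ce^{-n\beta^2}$.

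In the same way, $\mu_N(\pi_J\phi>0)\le Cr^m$ for all $\phi$, outside an event of probability $\exp(C2^{J\alpha}-n)\le e^{-n/2}$. The remainder $\phi-\pi_J\phi$ is bounded by $\beta r$. For $\phi$ as in the statement, it vanishes outside a set of $(\mu_K+\mu_N)$-measure at most $Cr^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sampling} for $d\ne3$}
Let $d\ge4$, and let $\gamma>0$ be a small constant. We may assume that $N\eta^m$ is large in terms of $\gamma$, since otherwise the bound is trivial. Apply Proposition~\ref{prop:chain}, with $2R$ in place of $R$, to every dyadic $r\in[\gamma\eta,4]$, with $\beta=\gamma^2(\eta/r)^{5/4}$. Then
\[n\beta^\alpha=\gamma^{2\alpha}N\eta^m,\qquad n\beta^2=\gamma^4N\eta^m(r/\eta)^{m-5/2}.\]
As $m>5/2$, the failure probabilities sum to at most $C\exp(-c(\gamma)N\eta^m)$. We work outside these events.

For convex $M\subseteq\B$, the function $(h_M+1)/2$ is a bump over $K$. The case $r=2$ thus gives $\dC(\mu_N,\mu_K)\le C\gamma^2\eta^{5/4}$. By Lemma~\ref{lem:center}, both $|b(\mu_N)|$ and $\dC(\mu_K,\mu_{L_N})$ are at most $C\gamma^2\eta^{5/4}$. Moreover $\dT(K,L_N)\le c_*$, where $c_*$ is given by Theorem~\ref{th:stab} with $a=1/4$, and a translate of $L_N$ lies in $\KK_{2R}$.

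Let $r\in[\gamma\eta,1]$, and let $\phi$ be admissible for $D_r(K,L_N)$. Then $(\mu_K+\mu_N)(\phi>0)\le2r^m$, and by Lemma~\ref{lem:holder} we have $|\int\phi\dd(\bar\mu_N-\mu_N)|\le C\gamma^2\eta^{5/4}r^{m+1}$. Rounding $2^{1/m}r$ up to a dyadic number, we obtain
\[D_r(K,L_N)\le C\gamma^2\eta(\eta/r)^{1/4}.\]
If $\gamma$ is small enough, these bounds and $\dT(K,L_N)>\eta$ would contradict Theorem~\ref{th:stab}.

For $d=2$ the problem is linear. Identify the circle with $[0,2\pi)$, and let $\kappa$ be the uniform distance between the distribution functions of $\mu_N$ and $\mu_K$. Support functions of subsets of $\B$ are bounded and $1$-Lipschitz, so $\dC(\mu_N,\mu_K)\le C\kappa$. If $\kappa\le c$, Lemma~\ref{lem:center} applies and $f=h_{L_N}-h_K$ solves $f''+f=\bar\mu_N-\mu_K$. After a translation, $f(t)=\int_{[0,t]}\sin(t-s)\dd(\bar\mu_N-\mu_K)(s)$, and integration by parts gives $\nr f_\infty\le C\kappa$. We conclude with the Dvoretzky--Kiefer--Wolfowitz inequality $\Prob(\kappa>t)\le2e^{-2Nt^2}$ \cite{Mas}.\qed

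\subsection{Proof of Theorem~\ref{th:lower}}
If $\dT(K_0,K_1)>2\eta$, the reconstruction provides a test between $K_0$ and $K_1$ whose two error probabilities are at most $p$. The Bretagnolle--Huber inequality \cite[Theorem~2.2]{Tsy} then gives
\[N\cdot\mathrm{KL}(\mu_{K_0},\mu_{K_1})\ge\log\frac1{4p}\ge\frac13\log\frac1p,\]
where $\mathrm{KL}$ is the Kullback--Leibler divergence. Let $t$ be a large constant multiple of $\eta$.

If $d\le3$, stretch the cube by a factor $1+t$ along one axis and rescale it to unit area. The facet areas change by $O(t)$, so $\mathrm{KL}\le Ct^2$. The width along that axis changes by at least $ct$.

If $d\ge4$, cut off a corner simplex with legs of length $t$ and rescale by a factor $1+O(t^m)$. Then $\mu_{K_1}\ge(1-Ct^m)\mu_{K_0}$, so $\mathrm{KL}\le Ct^m$. The width along the corresponding diagonal changes by at least $ct$.

In both cases $\dT(K_0,K_1)\ge ct>2\eta$.\qed

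\section{Special case: dimension three}\label{sec:three}

When $m=2$, the sampling noise is of order $N^{-1/2}$ at every scale, so the discrepancies have no reason to decay as Theorem~\ref{th:stab} requires. We treat fluctuations and bias separately. The fluctuations are controlled by concentration of measure, after giving random weights to the normals. Theorem~\ref{th:stab} is then applied to the \emph{mean} of the reconstruction. The weights are only a device of the proof. Throughout this section $d=3$.

\subsection{H\"older stability}
Let $H(\mu,\nu)^2=\int(\sqrt{\mathrm d\mu}-\sqrt{\mathrm d\nu})^2$ be the squared Hellinger distance. For measures of bounded mass, $\nr{\mu-\nu}\le CH(\mu,\nu)$. Recall that the Steiner point of $K$ is a fixed multiple of $\int h_K(v)v\dd\Haus^2(v)$. Two bodies with the same Steiner point satisfy $\dH\le C\dT$.

\begin{lemma}\label{lem:hellinger}
If $K,L\in\KK_R$ have the same Steiner point, then
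\[\nr{h_L-h_K}_{C^{1/2}}\le CH(\mu_K,\mu_L).\]
\end{lemma}
\begin{proof}
Put $f=h_L-h_K$, $k=h_L+h_K$, $H=H(\mu_K,\mu_L)$ and $\eps^2=H^2+H\nr f_\infty$. By Lemma~\ref{lem:mean}, the positive part of $S(f,f)=\mu_K+\mu_L-2S(K,L)$ has mass at most $H^2$. Moreover,
\[\int k\dd S(f,f)=\int f\dd(\mu_L-\mu_K)\ge-CH\nr f_\infty.\]
Hence $\nr{S(f,f)}\le C\eps^2$.

Let $\Gamma$ be the great circle orthogonal to a unit vector $u$. Polarizing Cauchy's formula for the area of a projection gives
\[q(f_1,f_2):=\int_\Gamma(f_1f_2-f_1'f_2')=\int|u\cdot v|\dd S(f_1,f_2)(v).\]
Thus $|q(f,f)|\le C\eps^2$, $|q(f,k)|\le CH$ and $q(k,k)\ge c$. Write $f=tk+g$ with $\int_\Gamma g=0$, and let $\ell$ be the first harmonic of $g$ on $\Gamma$. Expanding $g$ in a Fourier series, we get
\[c\nr{g-\ell}^2_{H^1(\Gamma)}+ct^2\le-q(g,g)+t^2q(k,k)=2tq(f,k)-q(f,f)\le C|t|H+C\eps^2.\]
So on every great circle, $f$ is within $C\eps$ of a linear function in the Sobolev norm $H^1$, and hence in the norm $C^{1/2}$.

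The $1$-homogeneous extension of $f$ therefore satisfies $|f(x+y)-f(x)-f(y)|\le C\eps(|x|+|y|)$ for all $x,y\in\Rsp^3$. Expanding $x$ in a basis shows that $f$ is uniformly within $C\eps$ of a single linear function on the sphere. Since the Steiner points agree, $\nr f_\infty\le C\eps$. This forces $\eps\le CH$, and the estimate on great circles finishes the proof.
\end{proof}

\subsection{Concentration for random weights}
Let $Z$ be a finite set. Let $\Omega$ be the star obtained from $Z\times[0,1]$ by identifying all the points $(z,0)$, with its path metric. We give $\Omega^N$ the $\ell^2$ product metric. Let $\omega=(X_i,Y_i)_{i\le N}$, where all the variables are independent, the $X_i$ have arbitrary laws on $Z$, and the $Y_i$ are uniform on $[0,1]$. The next lemma follows from the method of Bobkov and Ledoux \cite{BL}.

\begin{lemma}\label{lem:conc}
If $F$ is $1$-Lipschitz on $\Omega^N$, then $\Prob(|F(\omega)-\operatorname{med}F|>t)\le Ce^{-ct^2}$, with absolute constants.
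\end{lemma}
\begin{proof}
Let $f$ be a Lipschitz function of one coordinate, with value $f_0$ at the center. On each ray, $(f-f_0)^2\le\int_0^1(\partial_yf)^2\dd y$. Hence $\operatorname{Var}f\le\Exp(\partial_yf)^2$. If $|\partial_yf|\le1$, we also have
\[\operatorname{Ent}(e^f)\le\Exp\big[e^f(f-f_0)-e^f+e^{f_0}\big]\le e^{f_0}\,\Exp(f-f_0)^2\le e\,\Exp\big[(\partial_yf)^2e^f\big].\]
Both inequalities extend to $\Omega^N$ by subadditivity of variance and entropy \cite{BLM}.

Let $A$ be closed with $\Prob(A)\ge1/2$, and let $G=\operatorname{dist}(\cdot,A)^2$. Since $\operatorname{Var}\sqrt G\le1$, we have $\Exp G\le3$. Almost everywhere, $\sum_i(\partial_iG)^2\le4G$, and $|\partial_iG|\le4$ because $\Omega$ has diameter at most $2$. For $0<\lambda\le1/4$, the function $\Lambda(\lambda)=\log\Exp e^{\lambda G}$ thus satisfies $(\Lambda/\lambda)'\le4e\Lambda'$. Integrating up to $\lambda=1/(8e)$ gives $\Lambda(\lambda)\le2\lambda\Exp G$. Apply Markov's inequality with $A=\{F\le\operatorname{med}F\}$ and with $A=\{F\ge\operatorname{med}F\}$.
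\end{proof}

\subsection{The weighted reconstruction}

\begin{proposition}\label{prop:weighted}
Let $K\in\KK_R$ and $N^{-1/2}\le\delta\le c$. Let $\omega$ be as above with $Z\subseteq\Sph^2$, and suppose that the average of the laws of the $X_i$ is $(1+g)\mu_K$ with $|g|\le\delta$. Then $\nu=\frac3N\sum_iY_i^2\delta_{X_i}$ satisfies
\[\Prob\big(\dT(K,L(\nu))>C\delta\big)\le Ce^{-cN\delta^2}.\]
\end{proposition}
\begin{proof}
Note that $\Exp\nu=(1+g)\mu_K$. Let $\GG$ be the event that $\dC(\nu,\mu_K)$ is at most a small constant. Hoeffding's inequality, applied to a fixed finite net of support functions, gives $\Prob(\GG)\ge1-Ce^{-cN}$. We may assume $\Prob(\GG)\ge3/4$. On $\GG$, let $L$ be the translate of $L(\nu)$ with the same Steiner point as $K$. By Lemma~\ref{lem:center}, $\dH(K,L)$ is as small as we wish. Write $\Exp'$ for the expectation conditional on $\GG$. Define a convex body $K'$ and a random function $\xi$ by
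\[h_{K'}=\Exp'h_L,\qquad\xi=h_L-h_{K'}.\]

\emph{Step 1: fluctuations.} By subadditivity of $H^2$, the map $\omega\mapsto\nu$ is $\sqrt{3/N}$-Lipschitz for the Hellinger distance. On $\GG$ we have $|b(\nu)-b(\nu')|\le C\nr{\nu-\nu'}$, so $H(\bar\nu,\bar\nu')\le CH(\nu,\nu')$. By Lemma~\ref{lem:hellinger}, the map $\omega\mapsto\xi$ is $CN^{-1/2}$-Lipschitz from $\GG$ to $C^{1/2}(\Sph^2)$.

Real Lipschitz functions on $\GG$ extend to $\Omega^N$ with the same constant. Since $\Exp'\xi=0$, Lemma~\ref{lem:conc} gives
\[\Exp'|\xi(u)|^{12}\le CN^{-6},\qquad\Exp'|\xi(u)-\xi(v)|^{12}\le CN^{-6}|u-v|^6.\]
By Kolmogorov's continuity theorem, $\Xi=\nr\xi_{C^{1/4}}$ satisfies $\Exp'\Xi^{12}\le CN^{-6}$. As $\Xi$ is itself $CN^{-1/2}$-Lipschitz on $\GG$, Lemma~\ref{lem:conc} also gives $\Prob(\GG,\ \Xi>C\delta)\le Ce^{-cN\delta^2}$.

It remains to prove that $\eta=\dT(K,K')$ is at most $C\delta$. We use Theorem~\ref{th:stab} with $a=1/252$. We have $\eta\le c_*$ by the choice of $\GG$, and we may assume $c_*\eta\ge\delta$.

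\emph{Step 2: the mean body.} Since $S$ is bilinear and $\Exp'\xi=0$,
\begin{equation}\label{eq:bias}
\mu_{K'}-\mu_K=(\Exp'\bar\nu-\mu_K)-\Exp'S(\xi,\xi).
\end{equation}
If $f$ is continuous, $\mu_K(f\ne0)\le r^2$ and $r\ge\delta$, then
\begin{equation}\label{eq:first}
\abs{\int f\dd(\Exp'\bar\nu-\mu_K)}\le C\delta r^2\nr f_\infty.
\end{equation}
Indeed, take $\nr f_\infty=1$. The density $g$ contributes at most $\delta r^2$, and the conditioning at most $Ce^{-cN}\le C\delta^3$. By Lemma~\ref{lem:center} and the Cauchy--Schwarz inequality, the reweighting contributes at most
\[C\,\Exp\big[|\mean(\nu)|\,\nu(f\ne0)\big]\le C\delta(r^4+r^2/N)^{1/2}\le C\delta r^2.\]
For convex $M\subseteq\B$ we have $|\int h_M\dd S(\xi,\xi)|=|\int\xi\dd S(\xi,M)|\le C\Xi$. With \eqref{eq:bias} and \eqref{eq:first}, this gives $\dC(\mu_K,\mu_{K'})\le C\delta$.

\emph{Step 3: mixed measures of a bump.} Let $r\in[\delta,1]$, and let $\phi=h_M-h_P$ be admissible for $D_r(K,K')$, where $P\in\{K,K'\}$. Set
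\[\rho=(\delta/r)^{1/21},\qquad s=\eta\rho^{1/12},\qquad\phi_s=(\phi-s)_+,\qquad w=\eta+\Xi,\qquad\tau=c_1s/w.\]
The body $Q=\frac12M+(\frac12-2\tau)P+\tau(K'+L+w\B)$ satisfies $|h_Q-h_P-\phi/2|\le Cc_1s$. For suitable small constants $c_2$ and $c_1$, we therefore have
\[\{\phi\ge s\}\subseteq\{h_Q>(1+c_2s)h_P\}\subseteq\{\phi>0\}.\]
Lemma~\ref{lem:compare} gives $\mu_Q(\phi\ge s)\le Cr^2$. Expanding $\mu_Q$ and using $s\le w$, we obtain
\[S(P+s\B,E)(\phi\ge s)\le C\tau^{-2}r^2\qquad\text{for }E\in\{K',L,w\B\}.\]

Next, $\phi_s$ is the difference of the support functions of $\conv(M\cup(P+s\B))$ and $P+s\B$. For any convex set $E$, the measure $S(\phi_s,E)$ thus vanishes on $\{\phi<s\}$ and is bounded below by $-S(P+s\B,E)$. It also satisfies $\int h_P\dd S(\phi_s,E)=\int\phi_s\dd S(P,E)$. Hence $\nr{S(\phi_s,E)}\le C\,S(P+s\B,E)(\phi\ge s)$. Every $f\in C^2(\Sph^2)$ is a difference of support functions of Minkowski summands of a ball of radius $C\nr f_{C^2}$. We conclude that
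\begin{equation}\label{eq:mixed}
\nr{S(\phi_s,\xi)}\le C\tau^{-2}r^2,\qquad\nr{S(\phi_s,f)}\le C\nr f_{C^2}\,w^{-1}\tau^{-2}r^2.
\end{equation}

\emph{Step 4: the quadratic term.} Mollify $\xi$ at the scales $\rho_1=\rho$ and $\rho_2=\rho^9$. This gives functions $\xi_i$ with $\nr{\xi-\xi_i}_\infty\le C\Xi\rho_i^{1/4}$ and $\nr{\xi_i}_{C^2}\le C\Xi\rho_i^{-2}$. By symmetry of mixed volumes,
\[\int\phi_s\dd S(\xi,\xi)=\int(\xi-\xi_1)\dd S(\phi_s,\xi)+\int(\xi-\xi_2)\dd S(\phi_s,\xi_1)+\int\phi_s\dd S(\xi_1,\xi_2).\]
By \eqref{eq:mixed} and $\Xi\le w$, the first two terms are bounded in absolute value by
\[C\Xi\rho^{1/4}\tau^{-2}r^2\le C\Xi(w/\eta)^2\rho^{1/12}r^2.\]
By Lemma~\ref{lem:holder}, the third is bounded by $Cr\Xi^2\rho^{-20}$. The moment bound on $\Xi$, together with $\delta\le\eta$ and $\delta=r\rho^{21}$, gives
\[\Exp'\abs{\int\phi_s\dd S(\xi,\xi)}\le C\delta r^2\rho^{1/12}.\]
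We also have $|\int(\phi-\phi_s)\dd(\mu_K-\mu_{K'})|\le sr^2$. Applying \eqref{eq:bias} and \eqref{eq:first} to $\phi_s$, we arrive at
\[D_r(K,K')\le C\eta\rho^{1/12}+C\delta r\le C\Big(\frac\delta\eta\Big)^a\eta\Big(\frac\eta r+r\Big)^a.\]
Each alternative of Theorem~\ref{th:stab} now implies $\eta\le C\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sampling} for $d=3$}
Let $\delta$ be a small constant multiple of $\eta$. We may assume $N\delta^2\ge1$. Suppose first that $K$ is a polytope. Draw weights $Y_i$ independently of the sample, and put $\nu=\frac3N\sum_iY_i^2\delta_{\n_i}$. By Proposition~\ref{prop:weighted}, $\dT(K,L(\nu))\le\eta/2$ outside an event of probability $Ce^{-cN\eta^2}$.

By Hoeffding's inequality, we also have $\dC(\mu_N,\mu_K)\le c$ and $|\mean(\mu_N)|\le c\delta$ outside an event of probability $Ce^{-cN\eta^2}$. For such a sample, Lemma~\ref{lem:center} shows that a translate of $L_N$ lies in $\KK_{2R}$ and that $\mu_N=(1+g)\mu_{L_N}$ with $|g|\le\delta$. Condition on the sample, and apply Proposition~\ref{prop:weighted} again, with $L_N$ in place of $K$ and with the deterministic points $X_i=\n_i$. This gives $\dT(L_N,L(\nu))\le\eta/2$ outside an event of probability $Ce^{-cN\eta^2}$. The triangle inequality proves the theorem for polytopes, with constants that do not depend on the number of facets.

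For a general $K$, take polytopes $K_j\in\KK_{2R}$ with unit area converging to $K$. Then $\mu_{K_j}^{\otimes N}$ converges weakly to $\mu_K^{\otimes N}$. The samples for which $\Sigma(\mu_N)$ is invertible, $|b(\mu_N)|<1$ and $\dT(K,L_N)>\eta$ form an open set, by \eqref{eq:diskant}. The portmanteau theorem, with the bound for $K_j$ at accuracy $\eta/2$, shows that this set has probability at most $Ce^{-cN\eta^2}$. The samples violating one of the first two conditions have probability at most $Ce^{-cN}$, by Hoeffding's inequality and Lemma~\ref{lem:center}.\qed

\section{Discussion}

Theorems~\ref{th:sampling} and~\ref{th:lower} determine the worst-case number of measurements up to a constant factor, and so answer the question on the exponent raised in \cite{AM}. Only two obstructions remain. The areas of large facets cannot be estimated with an error smaller than $N^{-1/2}$, and a facet of area $1/N$ near a sharp vertex may go unobserved. In dimension three these two effects have the same size.

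The lower bound concerns bodies near a cube, and it does not exclude faster rates for smooth bodies of positive curvature when $d\ge4$. We have not tracked the dependence of the constants on $d$ and $R$, and we have assumed that the normals are measured exactly. Theorem~\ref{th:stab} is deterministic, so it can be applied to noisy or dependent measurements whenever their discrepancy on bumps can be estimated.

\end{document}
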